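\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Db}{\operatorname{D}^{\sf b}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\title[Exceptional collections on nonminimal Enriques surfaces]{Exceptional collections of maximal length on all nonminimal Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cho found an Enriques surface whose blow up at a general point carries an exceptional collection of $13$ line bundles. We prove the same for every complex Enriques surface and every point on it. Consequently, a surface birational to an Enriques surface has an exceptional collection of maximal length if and only if it is not minimal.
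\end{abstract}
\maketitle

\section{Introduction}
This paper settles, for all nonminimal Enriques surfaces, the existence question raised by Vial in \cite[Remark~3.12]{Vial}. Vial showed that an Enriques surface has no exceptional collection of maximal length, for a numerical reason which disappears after one blow up. Cho \cite{Cho} then used $\mathbb Q$-Gorenstein smoothing and a computer calculation to construct an Enriques surface whose blow up at a general point has such a collection. His argument rests on semicontinuity, so it does not tell which surfaces and which points are allowed. We show that all of them are.

\begin{theorem}\label{thm:main}
Let $X$ be any complex Enriques surface, let $x\in X$ be any point, and let $S$ be the blow up of $X$ at $x$. Then there is a semiorthogonal decomposition
\[
\Db(S)=\langle\mathcal A,\mathcal L_1,\ldots,\mathcal L_{13}\rangle,
\]
where the $\mathcal L_i$ are line bundles and $K_0(\mathcal A)=\Z/2\Z$.
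\end{theorem}

\begin{corollary}\label{cor:main}
A smooth projective complex surface birational to an Enriques surface has an exceptional collection of maximal length if and only if it is not minimal. In that case it has one consisting of line bundles.
\end{corollary}

Cho's collection involves linear systems with multiplicity up to $6$ at $x$. We use two other collections, in which only multiplicity $1$ occurs. Their exceptionality is decided by the $(-2)$-curves of $X$ and the half-fibers through $x$. Each line bundle may be twisted by $K_X$, and the problem becomes that of choosing these twists consistently along a graph.

The numerical shapes of the two collections were found with the toric systems of Hille and Perling \cite{HP}. Exceptional collections attached to isotropic sequences go back to Zube \cite{Zube}, and to Li, Stellari and Zhao \cite{LSZ} for degenerate sequences. To reach all surfaces we use Nikulin's root invariant \cite{Nik}, and we compare $X$ with Kond\=o's surfaces with finite automorphism group \cite{Kondo}.

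Section~\ref{sec:prelim} treats roots and half-fibers. Section~\ref{sec:constr} gives the two collections and a criterion for their exceptionality. Section~\ref{sec:proof} shows that the criterion can always be met.

\begin{notation}\ 
\begin{enumerate}
\item We fix $X$ and $x$. The blow up is $\pi\colon S\to X$, with exceptional curve $E$. We put $K=K_X$ and $\Lambda=\Num X$. A \emph{lift} of a class in $\Lambda$ is one of its two preimages in $\Pic X$.
\item A \emph{root} is a class of square $-2$. An \emph{isotropic class} is a primitive class of square $0$ in the closed positive cone. An \emph{isotropic sequence} consists of isotropic classes with pairwise products $1$.
\item The space $V=\Lambda/2\Lambda$ carries the quadratic form $q(v)=v^2/2\bmod 2$. A vector is \emph{anisotropic} if $q(v)=1$.
\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sec:prelim}
We refer to \cite{CD} and \cite[\S3]{BG} for the following standard facts. The lifts of a nef isotropic class are the two half-fibers of an elliptic fibration. They are disjoint curves of type $I_n$, $n\ge0$, with $h^0=1$ and $h^1=h^2=0$.

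The reflections $s_R(D)=D+(D.R)R$ in the $(-2)$-curves generate a Coxeter group $W$, which acts faithfully on both $\Pic X$ and $\Lambda$. Every class in the closed positive cone is conjugate to a unique nef class. The stabilizer of a nef class is generated by the reflections in the curves orthogonal to it.

A root is \emph{nodal} if it has the form $\rho=wR$ with $w\in W$ and $R$ a $(-2)$-curve. We then put $\tilde\rho=wR\in\Pic X$. This is well defined, because the reflections in the two lifts of $\rho$ differ on $\Pic X$ and agree on $\Lambda$. One of $\pm\tilde\rho$ is a sum of $(-2)$-curves, and $\rho$ is \emph{positive} if $\tilde\rho$ is. Every root in the lattice spanned by the components of one fiber is nodal. We often use that
\begin{equation}\label{eq:closed}
\rho,\rho'\text{ nodal},\ \rho.\rho'=\pm1\quad\Longrightarrow\quad\rho\pm\rho'\text{ nodal}.
\end{equation}
Let $\cN(X)\subset V$ be the image of the nodal roots. We need three facts.
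\begin{enumerate}
\item[(N1)] A root is nodal if and only if its image lies in $\cN(X)$ \cite[\S3.1]{BG}.
\item[(N2)] There are an $ADE$ root lattice of rank at most $10$ and a linear map from it to $V$, preserving the quadratic forms modulo $2$, which sends the pairs of opposite roots bijectively onto $\cN(X)$ \cite{Nik,BG2}. The images of the irreducible summands are the \emph{components} of $\cN(X)$. They are mutually orthogonal and $W$-invariant.
\item[(N3)] Every isometry between subspaces of $V$ is induced by an isometry of $\Lambda$ preserving the positive cone. This is Witt's theorem together with the surjectivity of $O(\Lambda)\to O(V)$ \cite{BP}.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Let $\Sigma$ be a set of $(-2)$-curves, let $W'$ be generated by the reflections in the other $(-2)$-curves, and let $g$ be an isotropic class. If $W'g$ contains no nef class, then $wR.g<0$ for some $R\in\Sigma$ and $w\in W'$. Moreover, $wR-R$ is a sum of $(-2)$-curves outside $\Sigma$.
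\end{lemma}
\begin{proof}
An element of $W'g$ of least ample degree is nonnegative on the curves outside $\Sigma$, so it is negative on some $R\in\Sigma$. The root $wR$ has coefficient $1$ at $R$, so it is positive.
\end{proof}

Let $W_x$ be generated by the reflections in the $(-2)$-curves missing $x$. An isotropic class $g$ is \emph{admissible} if $W_xg$ contains a nef class $g_0$. In that case $g-g_0$ is a sum of $(-2)$-curves missing $x$. If $g\ne g_0$, then $g.(g-g_0)<0$, so $g$ is negative on one of these curves.

Each lift of $g$ is $W$-conjugate to a unique half-fiber. An admissible class $g$ is \emph{marked} if one of its two half-fibers contains $x$. We then write $\hat g$ for the lift whose half-fiber misses $x$.

\begin{lemma}\label{lem:coh}\ 
\begin{enumerate}
\item Let $r$ be a root which is not of the form $\beta+P$, with $\beta$ positive nodal and $P\neq0$ in the closed positive cone. If a lift $D$ of $r$ is effective, then $r$ is positive nodal and $D=\tilde r$.
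\item Let $g$ be admissible, with $g.\beta\ge-1$ for all positive nodal $\beta$. If the half-fiber of a lift $D$ of $g$ misses $x$, then $H^*(X,\mathcal I_x(D))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on an ample degree. Recall that $s_R$ permutes the positive nodal roots other than $R$.

(1) Choose a component $R$ of $D$ with $D.R<0$. If $D.R\le-2$, then $D-R$ is effective with nonnegative square, so $D=R$ by hypothesis. Otherwise $D-R=s_RD$ is effective. It satisfies the hypothesis again, since $\beta=R$ is excluded by $(D-2R)^2<0$.

(2) The claim is clear if $g$ is nef. Otherwise $g.R=-1$ for a $(-2)$-curve $R$ missing $x$. Then $\mathcal I_x(D)$ and $\mathcal I_x(D-R)$ have the same cohomology, and $s_Rg=g-R$ satisfies the hypothesis.
\end{proof}

Two half-fibers $G,H$ with $G.H=1$ have no common component. Indeed, a nonzero common part $Z$ would give $G.H=(G-Z).H\ge(G-Z).Z=-Z^2\ge2$. So they meet transversally at one point.

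The next lemma controls the half-fibers through $x$. Its root $\rho$ is the one that appears in the definition of special triples of half-fibers (cf.\ \cite{MMV}).

\begin{lemma}\label{lem:three}
Let $g_1,g_2,g_3$ be an isotropic sequence of admissible classes. Assume that $g_1,g_2$ are marked and that $g_3-g_1$ and $g_3-g_2$ are not nodal. Put $\rho=g_1+g_2-g_3$.
\begin{enumerate}
\item If $g_1-g_2$ is not nodal, then $g_3$ is marked if and only if $\rho$ is nodal.
\item If $g_3$ is marked and $\rho$ is nodal, then $\tilde\rho=\hat g_1+\hat g_2-\hat g_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $W_x$, we may assume that $g_1$ is the class of a half-fiber $G\ni x$. Let $J$ be the quotient of $\Pic G$ by the restrictions of the components of $G$ that miss $x$, and let $\theta\colon\Pic X\to J$ be restriction. Then $\theta$ kills $\hat g_1$ and every $(-2)$-curve which misses $x$ and is orthogonal to $G$.

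Distinct smooth points $y,y'$ of $G$ have distinct classes in $J$. To see this, suppose that $\cO_G(y-y')\simeq\cO_G(Z)$ with $Z$ supported on the components missing $x$. Distinct components of $I_n$ give distinct elements of its component group $\Z/n\Z$, so $y,y'$ lie on one component. Then $Z^2=0$, so $Z=0$ and $y=y'$.

Let $g$ be $g_2$ or $g_3$. If $g$ is not nef, then $m=-g.R>0$ for a $(-2)$-curve $R$ missing $x$, and $0\le s_Rg.G=1-m(R.G)$. So either $R.G=0$, or $R.G=1$ and $g=g_1+R$. Hence reflections preserving $\theta$ carry $g$ to one of two forms.
\begin{itemize}
\item If $g-g_1$ is not nodal, we reach a nef class. For a lift $D$ of $g$, the class $\theta(D)$ is that of the point where its half-fiber meets $G$. If $g$ is marked, then $x$ is a smooth point of $G$ and $\theta(\hat g)=[x]+\theta(K)\ne[x]$.
\item If $g-g_1$ is nodal, we reach $g_1+R$. Then $\theta(\hat g)=[R\cap G]$, and $R\cap G\ne x$.
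\end{itemize}
In both parts of the lemma, therefore, $x$ is a smooth point of $G$ and $\theta(\hat g_2)\neq[x]$.

Suppose that $\rho$ is nodal. As $\rho.G=0$, the divisor $\tilde\rho$ is supported on one fiber of $|2G|$. This fiber is not multiple, since otherwise $g_1-\rho=g_3-g_2$ would be nodal. So $\theta(\tilde\rho)=0$, and the lift $D=\hat g_1+\hat g_2-\tilde\rho$ of $g_3$ has $\theta(D)=\theta(\hat g_2)\neq[x]$. This proves (2). In case (1) we get $\theta(D+K)=[x]$, so $g_3$ is marked.

Conversely, suppose in case (1) that $g_3$ is marked, and put $r=\hat g_2-\hat g_3$. Then $\theta(r)=0$, so $\cO_G(r)\simeq\cO_G(Z)$ with $Z$ as above, and $-2=(r-Z)^2+Z^2$. If $Z\ne0$, then $r-Z$ is numerically a multiple of $G$ and $r$ is nodal, which is excluded. Hence there is an exact sequence
\[
0\to\cO_X(r-G)\to\cO_X(r)\to\cO_G\to0.
\]
Both line bundles have $\chi=0$, and they are not both acyclic. So one of $r$, $K-r$, $r-G$, $K-r+G$ is effective. It is supported on fibers and has square $-2$, so $r+nG$ is nodal for some $n$. By (N1), $n$ is odd and $\rho$ is nodal.
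\end{proof}

\begin{corollary}\label{cor:three}
An isotropic sequence of admissible classes without nodal differences has at most three marked members.
\end{corollary}
\begin{proof}
If $g_1,\ldots,g_4$ were marked, then $g_1+g_2-g_3$ and $g_1+g_2-g_4$ would be nodal with product $-1$. By \eqref{eq:closed}, $g_3-g_4$ would be nodal.
\end{proof}

\section{Construction method}\label{sec:constr}
A \emph{pattern} is a sequence of $13$ classes in $\Lambda$, each of type $M$ or $L$, with the following two properties. A term of type $M$ minus a later term of type $L$ is an isotropic class, which we call a \emph{cell}. Every other pair of terms differs by a root.

A \emph{block} is a maximal run of terms of one type. We order each block by increasing ample degree. A pattern is \emph{small} if all its root differences satisfy the hypothesis of Lemma~\ref{lem:coh}(1), and $g.\beta\ge-1$ for all cells $g$ and all positive nodal $\beta$. For a set $I$ of indices we write $f_I=\sum_{i\in I}f_i$.

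\subsection{The Fano pattern}
Let $f_1,\ldots,f_{10}$ be an isotropic sequence, and put $\Delta=\frac13\sum f_i\in\Lambda$. A class $v$ has coordinates $m_i=v.f_i$ and degree $d=v.\Delta$, with
\[
\textstyle\sum m_i=3d,\qquad v.v'=dd'-\sum m_im_i'.
\]
The roots of degree $0$, $1$, $2$ are respectively
\[
f_i-f_j,\qquad \ell_T=\Delta-f_T\quad(|T|=3),\qquad\gamma_I=f_I-\Delta\quad(|I|=4).
\]
They satisfy
\begin{equation}\label{eq:products}
\ell_T.\ell_{T'}=1-|T\cap T'|,\quad \ell_T.\gamma_I=|T\cap I|-1,\quad\gamma_I.\gamma_{I'}=2-|I\cap I'|.
\end{equation}
Partition the indices into sets $A,B,C$ of sizes $4,3,3$. Put $L_i=-f_i$, $M_1=0$, $M_2=\gamma_A$ and $M_3=\ell_C$, so that $M_2-M_3=\ell_B$. The \emph{Fano pattern} is
\[
M_1;\quad L_i\ (i\in A);\quad M_2;\quad L_i\ (i\in B);\quad M_3;\quad L_i\ (i\in C).
\]
We call it \emph{tidy} if no two terms of the same type in different blocks differ by a nodal root.

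\begin{lemma}\label{lem:fano}
A tidy Fano pattern with $\Delta$ nef is small. A positive nodal root which is negative on a cell is one of
\begin{equation}\label{eq:list}
f_i-f_j,\qquad\ell_T\ \ (T\cap A=\emptyset\text{ or }|T\cap C|\ge2),\qquad\gamma_I\ \ (|I\cap A|\ge3).
\end{equation}
\end{lemma}
\begin{proof}
Let $P\neq0$ lie in the closed positive cone and have degree at most $5$. Since $\sum m_i^2\le d^2$, its coordinates are $(0,1^9)$, $(2^2,1^8)$ or $(2^5,1^5)$ up to order, and $P^2=0$.

If $\beta.g<0$ for a cell $g$ and a positive nodal $\beta$, then $g-\beta$ is such a class. So $\beta.g=-1$ and $\beta$ has degree at most $2$. Now \eqref{eq:products} gives the list.

A decomposition $r=\beta+P$ of a root difference requires $P.r=0$ and $3\le P.\Delta\le r.\Delta$. Only two kinds of $r$ have degree at least $3$. For $r=\gamma_A+f_i$ with $i\in A$, we find $\beta=\gamma_A$ or $\beta=f_i-f_j$ with $j\notin A$. For $r=\ell_C+f_i$ with $i\notin C$, we find $\beta=\ell_C$ or $\beta=f_i-f_j$ with $j\in C$. By tidiness, none of these is nodal.
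\end{proof}

\subsection{The Mukai pattern}
Let $f_1,\ldots,f_9$ be an isotropic sequence orthogonal to a root $R$. Its span has index $2$ in $R^\perp$, and $\omega=\frac12\sum f_i$ lies in $\Lambda$. When nef, $\omega$ is called a Mukai polarization \cite{MRS2}. A class $v$ has coordinates $m_i=v.f_i$, $n=v.R$ and degree $d=v.\omega$, with
\begin{equation}\label{eq:mukai}
\textstyle\sum m_i=2d,\qquad n\equiv d\pmod2,\qquad v.v'=\frac12(dd'-nn')-\sum m_im_i'.
\end{equation}
All such integer coordinates occur. The roots of degree $0$ are $\pm R$ and the $f_i-f_j$. The roots of degree $1,2,3$ have all $m_i\in\{0,1\}$. Those of degree $1$ are written $\rho_{jk}^\pm$, where $m_j=m_k=1$ and $n=\pm1$. Those of degree $2$ are $e_I=\omega-f_I$ with $|I|=4$.

Put $Q=\{4,5,6,9\}$ and
\[
L_i=-f_i,\quad M_1=0,\quad M_2=e_Q,\quad M_7=f_7-f_9,\quad M_8=f_8-f_9,\quad N^\pm=-\rho^\pm_{78}.
\]
With $N^\pm$ of type $M$, formula \eqref{eq:mukai} shows that
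\[
M_1;\quad L_1,L_2,L_3;\quad M_2;\quad L_4,L_5,L_6;\quad M_7,M_8;\quad L_9;\quad N^+,N^-
\]
is a pattern, the \emph{Mukai pattern}. Its cells are $f_1,\ldots,f_9$ and the $e_Q+f_j$ with $j\in Q$. Tidiness is defined as before, disregarding $N^\pm$. The pattern is \emph{adapted} if
\begin{enumerate}
\item $\omega$ is nef and $R$ is a $(-2)$-curve;
\item every nodal root $f_j-f_i$ with $i<j$ is positive;
\item neither $e_Q$ nor any $\rho^\pm_{jk}$ with $j,k\in Q$ is nodal.
\end{enumerate}

\begin{lemma}\label{lem:mukai}
An adapted Mukai pattern is small. Its cells are admissible if no $(-2)$-curve through $x$ is disjoint from $R$. If $x\in R$ and a cell $g$ is marked, then $g-R$ is nodal.
\end{lemma}
\begin{proof}
A class $P\ne0$ of degree at most $6$ in the closed positive cone has $(m;n)$ equal to $(0,1^8;0)$, $(2,1^8;\pm1)$ or $(2^3,1^6;0)$ up to order, and $P^2=0$. As before, a positive nodal $\beta$ which is negative on a cell $g$ has $\beta.g=-1$ and degree at most $2$. If $\beta.R\ne0$, then $\beta=\rho^\pm_{jk}$ with $j,k\in Q$, which is excluded.

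Apply Lemma~\ref{lem:reduce} to the set of $(-2)$-curves not disjoint from $R$. It shows that reflections in curves disjoint from $R$ carry $g$ to a nef class. This proves admissibility. If $x\in R$ and $g$ is marked, its half-fiber $G\ni x$ has $G.R=0$ and therefore contains $R$. So $G-R$ is nodal, and so is its conjugate $g-R$.

It remains to consider decompositions $r=\beta+P$ of the root differences of degree at least $4$. For $r=f_i+f_j-f_9$ with $i\le6$ and $j\in\{7,8\}$, the condition $P.r=0$ gives $\beta=f_i-f_9$ or $f_j-f_9$. For $r=e_Q+f_i$ with $i\le3$, it gives $\beta=e_Q$ or $\beta=f_i-f_j$ with $j\in Q$. None of these is positive nodal.
\end{proof}

\subsection{Choosing the lifts}
Let $v_1,\ldots,v_{13}$ be a pattern as in Lemma~\ref{lem:fano} or Lemma~\ref{lem:mukai}, with admissible cells. We look for lifts $D_i$ of the $v_i$. For $i<j$, we join $v_i$ and $v_j$ by an edge in the following cases, and attach an equation to the edge:
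\begin{equation}\label{eq:edges}
\begin{array}{ll}
v_j-v_i=\rho\text{ is positive nodal:}&D_j-D_i=\tilde\rho,\\
v_i-v_j=\rho\text{ is positive nodal:}&D_i-D_j=\tilde\rho+K,\\
v_i-v_j=g\text{ is a marked cell:}&D_i-D_j=\hat g.
\end{array}
\end{equation}
We speak of \emph{nodal} and \emph{marked} edges.

By \eqref{eq:closed}, the edges inside a block form disjoint complete graphs, and their equations are compatible. Suppose that $u,u'$ lie in one block and $\beta=u'-u$ is nodal. For $v$ outside the block, $s_\beta$ exchanges $v-u$ and $v-u'$. If these are nodal roots, they have the same sign: either they have the same nonzero degree, or condition (2) for an adapted pattern applies. So $v$ is joined to both of $u,u'$ or to neither, and the two equations are equivalent.

We may therefore contract the edges inside the blocks and merge the resulting parallel edges. Call the new graph $\Gamma$, and denote a vertex by any of its members. A cycle of $\Gamma$ is \emph{balanced} if the prescribed differences along it add up to $0$ rather than $K$.

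\begin{proposition}\label{prop:criterion}
If every cycle of $\Gamma$ is balanced, then $S$ has an exceptional collection of $13$ line bundles.
\end{proposition}
\begin{proof}
The equations \eqref{eq:edges} have a solution. Put $\mathcal L_i=\cO_S(\pi^*D_i-E)$ for terms of type $M$, and $\mathcal L_i=\cO_S(\pi^*D_i)$ for terms of type $L$. Let $i<j$. If $v_i-v_j$ is a cell, then
\[
\operatorname{Ext}^*(\mathcal L_j,\mathcal L_i)=H^*(X,\mathcal I_x(D_i-D_j))=0
\]
by Lemma~\ref{lem:coh}(2). Otherwise this group is $H^*(X,D_i-D_j)$, because $R\pi_*\cO_S(E)=\cO_X$, and it has Euler characteristic $0$. By Lemma~\ref{lem:coh}(1) and \eqref{eq:edges}, neither $D_i-D_j$ nor $K-D_i+D_j$ is effective. So the group vanishes.
\end{proof}

The following two observations deal with most cycles.

\begin{lemma}\label{lem:square}
For a tidy Fano pattern, $\Gamma$ is bipartite and each vertex lies on at most one nodal edge. Let $M',L,M,L'$ be a path whose middle edge is nodal. Then $M'-L'$ is a cell. If it is marked, the resulting square is balanced. It is marked whenever the cells $M'-L$ and $M-L'$ do not differ by a nodal root.
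\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:closed} and tidiness. The outer edges of the path are thus marked, so the four terms occur in the pattern in the order given. Apply Lemma~\ref{lem:three} to $M'-L$, $M-L'$, $M'-L'$, for which $\rho=M-L$.
\end{proof}

In an adapted Mukai pattern $N^+-N^-=\pm R$, so $N^\pm$ give a single vertex $N$.

\begin{lemma}\label{lem:forest}
Consider a tidy adapted Mukai pattern with $x\in R$. If $N$ does not have neighbors of both types, then $\Gamma$ has no cycle.
\end{lemma}
\begin{proof}
By \eqref{eq:closed} and tidiness, $N$ has at most one neighbor. Remove it. The remaining graph is bipartite, and each vertex lies on at most one nodal edge.

Each vertex also lies on at most one marked edge. Indeed, for two marked cells $g,g'$ at one vertex, the nodal roots $g-R$ and $g'-R$ have product $-1$. So $g-g'$ is nodal and the two edges coincide in $\Gamma$.

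A cycle would therefore alternate between marked edges from type $M$ to type $L$ and nodal edges from type $L$ to type $M$. Each such step moves forward in the pattern, which is impossible along a cycle.
\end{proof}

\section{The proof}\label{sec:proof}
We call $(X,x)$ \emph{good} if Proposition~\ref{prop:criterion} applies to some pattern.

\subsection{Surfaces with an ample Fano polarization}

\begin{proposition}\label{prop:ample}
If $\Lambda$ contains an isotropic sequence $f_1,\ldots,f_{10}$ without nodal differences, then $(X,x)$ is good.
\end{proposition}
\begin{proof}
Applying $W$, we make $\Delta$ nef. It is then ample, and the $f_i$ are nef. By \eqref{eq:closed} and \eqref{eq:products}, two nodal $\ell_T$ share at most one index, and two nodal $\gamma_I$ share at most two. In particular, at most $30$ of the $\gamma_I$ are nodal. Let $\mathcal M$ be the set of $i$ with $f_i$ marked. By Corollary~\ref{cor:three}, $|\mathcal M|\le3$.

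In this proof, \emph{lines} and \emph{conics} are the $(-2)$-curves \emph{through $x$} of degree $1$ and $2$. Any two of them meet, so \eqref{eq:products} gives $T\cap T'=\emptyset$, $|T\cap I|\ge2$ and $|I\cap I'|\le1$. Thus there are at most $7$ conics. If there is a line, there are at most two lines and conics in all. Indeed, three of them including a line would have pairwise products $1$. They would form a fiber of type IV and degree at most $5$, whereas a nonmultiple fiber has degree at least $6$.

\smallskip\noindent\textbf{Step 1.} We choose $A$ such that
\begin{enumerate}
\item $\gamma_A$ is not nodal;
\item $|A\cap T|\ge2$ for all lines $\ell_T$, and $|A\cap I|\le2$ for all conics $\gamma_I$;
\item $\mathcal M\subset A$ if $|\mathcal M|\ge2$.
\end{enumerate}
Suppose for the moment that $|\mathcal M|\ge2$. The half-fibers $F_i\ni x$, $i\in\mathcal M$, are smooth at $x$ and have no common components. A line with $i\notin T$, or a conic with $i\in I$, is a component of $F_i$. Hence each $T$ omits at most one element of $\mathcal M$, each $I$ contains at most one, and each element of $\mathcal M$ lies in at most one $I$.

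\emph{Two lines $\ell_T,\ell_{T'}$.} There is no conic. If $|\mathcal M|\ge2$, then $\mathcal M$ consists of one index from each of $T,T'$. Take two indices from each triple, subject to (3). There are two such choices sharing three indices, and one of them satisfies (1).

\emph{At most one line, and $|\mathcal M|\ge2$.} Choose a triple which contains $\mathcal M$ and, if there is a line, two indices of $T$. There are seven ways to add a fourth index, and at most one violates (1). If $|\mathcal M|=3$, the conics exclude nothing. If $|\mathcal M|=2$, only the at most two conics with $I\cap\mathcal M\ne\emptyset$ matter, and each excludes at most two choices.

\emph{At most one line, and $|\mathcal M|\le1$.} Each conic excludes $25$ quadruples. If there is a line, then $63$ quadruples meet $T$ in two indices, and $63>25+30$. If there is none, we use $\binom{10}4=210>7\cdot25+30$.

\smallskip\noindent\textbf{Step 2.} The other six indices can be split into two triples in ten ways, and they contain at most five nodal $\ell_T$. Choose a splitting with neither triple nodal. For either naming of the triples as $B,C$, the pattern is tidy.

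Its cells are admissible. Otherwise Lemmas~\ref{lem:reduce} and~\ref{lem:fano} give a root in \eqref{eq:list} which is a sum of $(-2)$-curves, one of them through $x$. It is a line, a conic, or a root $\gamma_I$ which is the sum of a line $\ell_T$ and another curve. In the last case $I\cap T=\emptyset$. All three cases contradict (2).

Put $g_j=M_2-L_j$ for $j\notin A$, and let $\mathcal J$ be the set of $j$ with $g_j$ marked. By Corollary~\ref{cor:three}, $|\mathcal J|\le3$. Name the triples so that $|\mathcal J\cap C|\le|\mathcal J\cap B|$. Then $|\mathcal J\cap C|\le1$.

\smallskip\noindent\textbf{Step 3.} By (3), no cycle contains an edge $M_1L_j$ with $j\notin A$. So a cycle through $M_3$ uses a nodal edge at $M_3$ and the edge $M_3L_j$ with $j\in\mathcal J\cap C$. In particular, such a cycle forces $|\mathcal J|\ge2$.

Suppose that a cycle passes through $M_1$. Its two neighbors on the cycle have indices in $A$, so they continue along nodal edges, one to $M_2$ and one to $M_3$. Thus $|\mathcal J|\ge2$, and $M_2-L_i$ is nodal for some $i\in\mathcal M$. By \eqref{eq:closed}, $g_j-f_i$ is nodal for at most one $j$. For another $j\in\mathcal J$, Lemma~\ref{lem:square} applied to $M_1,L_i,M_2,L_j$ shows that $f_j$ is marked. This contradicts (3).

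Hence every cycle is a square through $M_2$ and $M_3$ with a nodal edge. It is balanced by Lemma~\ref{lem:square}.
\end{proof}

\subsection{Reduction to four root invariants}
Fix a subspace $U\subset V$ with a basis. The \emph{color} of a class is the linear form it induces on $U$. We write it as the integer whose binary digits are its values on the basis, so colors are added without carrying. Given an isotropic sequence, $c_i$ denotes the color of $f_i$. The \emph{word} of a class $v$ is the set of $i$ with $v.f_i$ odd.

For a sequence of length ten, words identify $V$ with $\F_2^{10}$. A vector is anisotropic exactly when its word has $2$, $3$, $6$, $7$ or $10$ elements. A list $c_1,\ldots,c_{10}$ spanning $\F_2^k$ defines a subspace of $V$, whose words are $\{i:\varphi(c_i)=1\}$ for the linear forms $\varphi$. If that subspace is isometric to $U$, then (N3) gives a sequence with these colors, for a suitable basis of $U$.

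Consider a component $\Phi$ of $\cN(X)$. The kernel of the map from its root lattice modulo $2$ to $V$ consists of radical vectors with $q=0$, and it contains no sum of two orthogonal roots. So the dimension of the span $\langle\Phi\rangle$ is the rank of $\Phi$, except that it may drop by one for $A_7$ and $D_8$. We write $A_7'$ and $D_8'$ in those cases. The types $A_{10}$ and $D_{10}$ do not occur, as their reductions modulo $2$ are not isometric to $V$.

We use the seven types of Enriques surfaces $Y$ with finite automorphism group. Their root invariants \cite{Nik,Kondo} are in the second column below.
\[
\begin{array}{c|l|l}
Y&\cN(Y)&\Phi\ \ (\text{number of anisotropic vectors in }\Phi^\perp)\\\hline
\mathrm I&E_8+A_1&E_8\ (1)\\
\mathrm{II}&D_9&D_8\ (0),\ D_9\ (0)\\
\mathrm{III}&D_8'+2A_1&D_7\ (2),\ D_8'\ (2)\\
\mathrm{IV}&2D_5&D_5\ (20)\\
\mathrm V&E_7+A_2+A_1&E_7\ (4)\\
\mathrm{VI}&E_6+A_4&A_4\ (36),\ E_6\ (10)\\
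\mathrm{VII}&A_9+A_1&A_7\ (2),\ A_8\ (1),\ A_9\ (1)
\end{array}
\]
For each $\Phi$ in the last column, $\cN(Y)$ contains a copy of $\Phi$. By counting, it also contains every anisotropic vector orthogonal to this copy. So if $\cN(X)$ has such a component, (N3) identifies $\Num X$ with $\Num Y$ in such a way that
\begin{equation}\label{eq:model}
\cN(X)\subset\cN(Y).
\end{equation}
By (N1), every nodal root of $X$ is then nodal on $Y$.

For the $(\tau,\bar\tau)$-generic surfaces, the next lemma is contained in the computations of \cite{MRS2}. We need it for all surfaces.

\begin{lemma}\label{lem:classify}
If $\cN(X)$ has no component of type $D_7,D_8,D_8',D_9,E_7,E_8$, then Proposition~\ref{prop:ample} applies.
\end{lemma}
\begin{proof}
The surfaces of types IV, VI, VII have isotropic sequences of ten nef classes (\cite{MRS1}, \cite[Example~4.13]{MMV}). These have no nodal differences, so we are done if \eqref{eq:model} holds for one of these types. We are also done if $\cN(X)$ is empty.

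Otherwise, a component $\Phi$ of largest rank appears in the following table. A quadratic space over $\F_2$ is determined by its dimension, the rank of its bilinear form and its number of anisotropic vectors. These are listed for $U$, and the given colors realize them.
\[
\begin{array}{c|c|c|l|c}
\Phi&U&\text{invariants}&c_1,\ldots,c_{10}&t,m,n\\\hline
A_1&\langle\Phi\rangle&1,0,1&0,0,0,0,1,1,1,1,1,1&21,9,255\\
A_2&\langle\Phi\rangle&2,2,3&0,1,1,1,2,2,2,3,3,3&9,12,136\\
A_3&\langle\Phi\rangle&3,2,6&1,1,2,2,3,3,4,5,6,7&3,13,72\\
D_4&\langle\Phi\rangle&4,2,12&1,3,3,6,7,9,10,10,12,13&2,15,40\\
A_5&\langle\Phi\rangle&5,4,16&16,21,22,23,25,26,27,29,30,31&\\
A_6,A_7'&\Phi^\perp&4,4,6&0,5,6,7,9,10,11,13,14,15&\\
D_6&\Phi^\perp&4,2,8&3,5,6,9,10,11,12,13,14,15&
\end{array}
\]
In each row $\cN(X)\subset U\cup U^\perp$, and no word of $U$ has two elements. So $f_i-f_j$ never lies in $U$, and it lies in $U^\perp$ only if $c_i=c_j$. This settles the last three rows.

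In the first four rows there are $t$ pairs with $c_i=c_j$. The other components have at most $m$ elements in all, since the total rank is at most $10$. The set $U^\perp\setminus U$ has $n$ anisotropic vectors, and by Witt's theorem the isometries fixing $U$ pointwise permute them transitively. Averaged over these isometries, the sequence has at most $tm/n<1$ nodal differences.
\end{proof}

From now on we assume that $\cN(X)$ has a component $\Phi$ excluded in Lemma~\ref{lem:classify}. Then \eqref{eq:model} holds with $Y$ of type I, II, III or V. Let $\Phi_Y\supset\Phi$ be the largest component of $\cN(Y)$, and put $U=\Phi_Y^\perp$. A $(-2)$-curve of $X$ or $Y$ is \emph{main} if its class lies in $\Phi_Y$. All other nodal classes lie in $U$.

For types I, III, V, the invariants of $U$ are $(2,2,1)$, $(3,2,2)$, $(3,2,4)$ respectively. Counting anisotropic vectors shows that
\begin{equation}\label{eq:color}
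\text{a root is nodal on $Y$}\iff\text{it has color $0$ or its image lies in $U$.}
\end{equation}

We recall the $(-2)$-curves of $Y$ from \cite{Kondo}; see also \cite{Martin,MRS1}.
\begin{description}
\item[Type I] The main curves are a cycle $v_0,\ldots,v_7$ and two curves $t_0,t_4$ meeting $v_0,v_4$ respectively. There are two more curves $y,y'$, with $t_0.y=y.y'=y'.t_4=2$. Put $F=\sum v_i$ and $G_0=t_0+y$. Omitting $v_2$, $v_6$ or $v_7$ from the main curves leaves the support of a fiber of type $I_4^*$, $I_4^*$ or $II^*$. We call the classes of these fibers $2G_2$, $2G_6$, $2G_7$.
\item[Type II] The curves are $p_i,q_i,u_i,u_i'$ for $i\in\Z/3\Z$. Both $u_i$ and $u_i'$ meet $p_i$ and $q_i$, and $q_i$ meets $p_{i+1}$. Put $H_i=p_i+q_i+u_i+u_i'$. Four of the $9$-cycles are nonmultiple fibers. With suitable names, they are $2G_0=\sum(p_i+q_i+u_i)$ and $2G_1,2G_2,2G_3$, where $2G_i$ arises from $2G_0$ by replacing $u_j$ by $u_j'$ for both $j\ne i$.
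\item[Types III, V] The main curves form a bipartite graph. In type III it has four vertices of valency $4$ on one side and eight of valency $2$ on the other. In type V it is a subdivided tetrahedron, with four vertices of valency $3$ and six of valency $2$. In both types, $\operatorname{Aut}Y$ is transitive on each side.
\end{description}
We abbreviate $G,\,G+R_1,\,\ldots,\,G+R_1+\cdots+R_k$ to $[G;R_1,\ldots,R_k]$. An isotropic sequence made of such chains, with each $G$ nef and each $R_i$ a $(-2)$-curve, has nef sum.

\subsection{Points outside the main curves}

\begin{lemma}\label{lem:single}
Consider a tidy Fano pattern with $\Delta$ nef and admissible cells. Assume that
\begin{enumerate}
\item the $L_j$ with $j\in C$ form a single vertex $L_C$ of $\Gamma$;
\item if $M_3-L_i$ is nodal, then no cell $M_k-L_i$ differs from $M_3-L_C$ by a nodal root;
\item either no $f_j$ with $j\in B$ is marked, or there is $i\in A$ such that $f_i$ is marked or $M_2-L_i$ is nodal.
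\end{enumerate}
Then every cycle of $\Gamma$ is balanced.
\end{lemma}
\begin{proof}
By (1), a cycle through $M_3$ contains a path $M_k,L_i,M_3,L_C$ with nodal middle edge. By (2) and Lemma~\ref{lem:square}, we may replace this path by the edge $M_kL_C$. So it suffices to treat squares through $M_1$ and $M_2$. Those with a nodal edge are balanced.

Put $g_j=M_2-L_j$, and consider a square with four marked cells $f_j,g_j,f_k,g_k$. One of $j,k$ lies in $B$, so (3) provides an index $i\in A$. Since $g_j-g_k$ is not nodal, we may assume that $g_j-f_i$ is not nodal. Modulo $2$ we have $f_j+g_j-f_i\equiv M_2-L_i$. By Lemma~\ref{lem:three}(1) and (N1), $f_i$ is marked if and only if $M_2-L_i$ is nodal. Hence both hold, and our square is the sum of two squares containing the nodal edge $M_2L_i$.
\end{proof}

\begin{proposition}\label{prop:off}
If $x$ lies on no main curve, then $(X,x)$ is good.
\end{proposition}
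\begin{proof}
We give a sequence on $Y$ for which $f_8-f_9$ and $f_9-f_{10}$ lie in $\Phi_Y$. The Weyl group of $\Phi_Y$ is transitive on its subsystems of type $A_2$, so we can move these two roots into $\Phi$. We then apply $W$ to make $\Delta$ nef on $X$. Both operations preserve $\cN(Y)$ and $U$.

Put $C=\{8,9,10\}$, so that condition (1) of Lemma~\ref{lem:single} holds. We take $B=\{5,6,7\}$. In types II, III, V we take $B=\{2,3,4\}$ instead if one of $f_5,f_6,f_7$ is marked. This ensures (3) in these types. The checks below cover both choices.

\emph{Type II.} No $(-2)$-curve contains $x$, so all cells are admissible. Take
\[
G_0,\ [H_1;p_2,u_2],\ [H_2;p_3,u_3],\ [H_3;p_1,u_1].
\]
The curves of positive degree on $Y$ are the $u_i'$, of degree $1$, and the $q_i$, of degree $2$. Their intersection numbers show that every nodal $\ell_T$ has $1\in T$, and that every nodal $\gamma_I$ has $I$ meeting the three chains in $0$, $1$ and $2$ indices, in some order. So the pattern is tidy. Moreover, $M_3-L_i\equiv\gamma_{C\cup\{i\}}$ modulo $2$ is never nodal for $i\notin C$, which gives (2).

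\emph{Types I, III, V.} Take the following colors.
\[
\begin{array}{c|l|c|l}
Y&c_1,\ldots,c_{10}&\text{color of }\Delta&\text{anisotropic words of }U\\\hline
\mathrm I&3,3,3,3,0,0,1,2,2,2&3&\{1,2,3,4,8,9,10\}\\
\mathrm{III}&5,1,1,6,4,4,4,0,0,0&7&123,\ 234567\\
\mathrm V&4,2,2,5,1,1,6,0,0,0&7&147,\ 237,\ 456,\ 234567
\end{array}
\]
The word of $\ell_T$ is $T$, and that of $\gamma_I$ is the complement of $I$. So no root of \eqref{eq:list} lies in $U$ modulo $2$. All conjugates of the $(-2)$-curves through $x$ do lie in $U$. By Lemmas~\ref{lem:reduce} and~\ref{lem:fano}, the cells are admissible once the pattern is tidy.

The roots that occur in the definition of tidiness belong to \eqref{eq:list} and have nonzero colors. So the pattern is tidy, by \eqref{eq:color}. The differences of cells in (2) also belong to \eqref{eq:list} up to sign, so again it suffices to compare colors.

In types III and V, the root $M_3-L_i$ can be nodal only for $i=1$. The cell $M_3-L_C$ has color $7\ne c_1$. In type I, the root $M_3-L_i$ is nodal only for $i=7$. The cells $M_1-L_7$, $M_2-L_7$, $M_3-L_C$ have colors $1,2,3$. This proves (2). Finally, in type I we have $\Phi=\Phi_Y$, and $M_2-L_1$ has color $0$. So it is nodal on $X$, which gives (3).
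\end{proof}

\subsection{Points on a main curve}
Here we use the Mukai pattern. If $R$ has color $0$, then $\sum c_i=0$, the root $e_I$ has color $\sum_{i\in I}c_i$, and $\rho_{jk}^\pm$ has color $c_j+c_k+\kappa$ for a constant $\kappa$.

Conversely, let $c_1,\ldots,c_9$ span $\F_2^k$ and have sum $0$, and let $\kappa\in\F_2^k$. These data define a subspace of $V$ orthogonal to $R$. By \eqref{eq:mukai}, the vector given by a linear form $\varphi$ has
\[
q=\varphi(\kappa)+\tfrac12\#\{i:\varphi(c_i)=1\}\pmod 2.
\]
As before, (N3) realizes the data on $Y$ if this subspace is isometric to $U$.

\begin{proposition}\label{prop:on}
If $x$ lies on a main curve, then $(X,x)$ is good.
\end{proposition}
\begin{proof}
By \eqref{eq:model}, $\Nef X$ is tiled by translates of $\Nef Y$ under the Weyl group of $Y$. Choose a tile adjacent to the wall of the given main curve. After changing the identification, we may assume that $\Nef Y\subset\Nef X$ and that this curve is also a main curve of $Y$. An adapted pattern on $Y$ whose root $R$ is a curve of $X$ is then adapted on $X$. Tidiness and the condition on $N$ in Lemma~\ref{lem:forest} only require certain roots not to be nodal, so they pass from $Y$ to $X$ as well.

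For types II, III, V it therefore suffices to find, for every main curve $R$ of $Y$, a tidy adapted pattern on $Y$ in which $N$ does not have neighbors of both types. Given adaptedness, tidiness holds if the nodal $f_i-f_j$ stay inside $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8\}$, and if no $e_{\{4,5,6,j\}}$ with $j\ge7$ is nodal.

\smallskip\noindent\emph{Types III and V.} Take the following data. The last column gives the colors of $M_2,M_7,M_8,N$.
\[
\begin{array}{c|l|c|l|l}
Y&c_1,\ldots,c_9&\kappa&\text{anisotropic words of }U&\\\hline
\mathrm{III}&1,1,6,2,2,4,0,5,7&1&1236,\ 1289&3,7,2,4\\
\mathrm V&1,1,6,2,2,0,4,7,5&4&1237,\ 3789,\ 4579,\ 123459&5,1,2,7\\
\mathrm{III}&2,4,4,3,3,3,5,5,1&1&1239,\ 1789&2,4,4,1\\
\mathrm V&2,6,6,3,4,4,5,5,1&1&1569,\ 4789,\ 145678,\ 235678&2,4,4,1
\end{array}
\]
Using the Weyl group of $Y$, we make $\omega$ nef and the nodal $f_j-f_i$ with $i<j$ positive. The root $R$ is nodal and orthogonal to the $f_i-f_j$, so up to sign it is a curve. It is main, since it does not lie in $U$.

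No listed word has two elements, and none of size four contains $\{4,5,6\}$. Roots of odd degree have odd product with $R$, so they do not lie in $U$. Hence, by \eqref{eq:color}, all the required conditions can be read from the colors. In each row:
\begin{itemize}
\item no two indices of $Q$ have colors with sum $\kappa$;
\item terms of one type in different blocks have different colors, and this includes $N$.
\end{itemize}
So the pattern is adapted and tidy, and $N$ has no neighbor of type $M$.

It remains to identify $R$. A positive nodal root of degree $1$ is a curve of degree $1$ plus curves of degree $0$. So each pair of colors with sum $\kappa$ among the $c_i$ gives a main curve of degree $1$ meeting $R$. In the first two rows there are three such pairs, so $R$ has valency at least $3$. In the last two rows, the curve for the colors $4,5$ meets $R$ and two other curves of degree $0$. So $R$ has a neighbor of valency at least $3$, and has valency $2$ itself. Applying $\operatorname{Aut}Y$, we obtain all main curves.

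\smallskip\noindent\emph{Type II.} By the symmetry of the graph we may assume that $R=u_1$ or $R=p_1$. Take
\[
\begin{array}{c|l|l}
R&f_1,\ldots,f_9&\text{words of the curves of positive degree}\\\hline
u_1&[H_2;p_3,u_3],\,[H_1;p_2,u_2],&89,\ 2369,\ 2378,\ 3456,\\
&\quad[G_0;u_1'],\,H_3&\quad5678,\ 123568\\
p_1&[H_1;p_2],\,G_2,\,[H_2;p_3,q_2],&12,\ 38,\ 79,\ 2369,\ 2456,\\
&\quad G_1,\,G_3,\,G_0&\quad2678,\ 3567,\ 5689
\end{array}
\]
Every positive nodal root is a sum of curves, and a curve of degree $0$ contributes nothing to the sum of the $m_i$ over a chain. It follows that no $\rho^\pm_{jk}$ with $j,k\in Q$ is nodal, and no $e_{\{4,5,6,j\}}$ with $j\ge7$ is nodal.

The roots $N^\pm-L_i$ have degree $3$ and $m_7=m_8=0$. In the first row, every curve of odd degree has $m_8=1$. In the second row, a sum of curves of degree $3$ with $m_7=m_8=0$ has $m_1+m_2\ge3$, so it is not a root. Hence $N$ has no neighbor of type $L$.

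\smallskip\noindent\emph{Type I.} Here $\Phi=\Phi_Y$. If $y$ is nodal on $X$, then $X$ and $Y$ have the same $(-2)$-curves. Otherwise $\Nef X$ is tiled by the translates of $\Nef Y$ under $\langle s_y,s_{y'}\rangle$, a group which fixes every $v_i$. The $(-2)$-curves of $X$ are then the $v_i$ and the translates of $t_0,t_4$. Using these translations and the symmetry of the graph, we reduce to two cases:
\begin{enumerate}
\item[(a)] $x\in t_4$;
\item[(b)] $x\in v_3$, or the only $(-2)$-curve through $x$ is $v_2$ or $v_4$.
\end{enumerate}
The space $U$ has the basis $G_7,y$, and $y$ is its only anisotropic vector. The colors of $F,G_0,G_2,G_6,G_7$ are $0,1,2,3,2$. Take
\[
\begin{array}{c|c|l|l|c}
&R&f_1,\ldots,f_9&c_1,\ldots,c_9&\kappa\\\hline
\text{(a)}&t_4&[G_6;v_6,v_5],\,G_7,\,[G_0;v_0,v_1,v_2,v_3]&3,3,3,2,1,1,1,1,1&2\\
\text{(b)}&v_3&[G_0;v_0],\,G_2,\,[G_6;v_6,v_5],&1,1,2,3,3,3,0,0,1&3\\
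&&\quad[F;t_4],\,G_0+v_0+v_1&&
\end{array}
\]
The constant $\kappa$ is read from the curve $v_4$, which has degree $1$. The word of $y$ is $1234$ in case (a) and $3456$ in case (b). Neither is the word of a difference of two terms of the pattern. So the nodal edges are determined by the colors, and both patterns are adapted. Their cells are admissible by Lemma~\ref{lem:mukai}.

In case (a), the colors of $M_1,M_2,M_7,N$ are $0,3,0,2$. All cells have nonzero color, so no cell $g$ has $g-R$ nodal, and no cell is marked. The graph $\Gamma$ consists of the disjoint edges $M_1M_7$, $L_1M_2$, $L_4N$ and $L_5L_9$.

In case (b), the colors of $M_1,M_2,M_7,N$ are $0,2,1,3$. The half-fibers of class $G_0$ or $G_6$ meet $F$ only at a smooth point of $F$ on $v_0$ or $v_6$, so they miss $x$. Hence $L_3$ is the only possible neighbor of $M_1$. The other possible edges are $L_3M_2$, $M_2L_4$, $M_2L_9$, $L_4N$, and the sides of the triangle $L_2,M_7,L_9$. This triangle is the only cycle. By \eqref{eq:edges}, the prescribed lifts of $M_7-L_2$, $L_2-L_9$ and $M_7-L_9$ are
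\[
F-v_1,\qquad v_1+K,\qquad F+K,
\]
the last one because $x\in F$. The first two add up to the third, so the triangle is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:classify} and Propositions~\ref{prop:ample}, \ref{prop:off} and~\ref{prop:on}, every pair $(X,x)$ is good. Proposition~\ref{prop:criterion} gives the $13$ line bundles. Since $\operatorname{CH}_0(X)=\Z$ by \cite{BKL}, we have $K_0(S)\simeq\Z^{13}\oplus\Z/2\Z$. So the orthogonal complement $\mathcal A$ has $K_0(\mathcal A)=\Z/2\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The minimal case is excluded by \cite{Vial}. A nonminimal surface is obtained from some $\operatorname{Bl}_xX$ by further blow ups, and we use augmentation as in \cite{HP}. Let $\mathcal L_1,\ldots,\mathcal L_n$ be an exceptional collection of line bundles, pulled back along a blow up with exceptional curve $E'$. Then
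\[
\mathcal L_1,\ \mathcal L_1(E'),\ \mathcal L_2,\ \ldots,\ \mathcal L_n
\]
is exceptional, because $\cO(-E')$ is acyclic and the derived direct image of $\cO(E')$ is $\cO$. The length and the rank of $K_0$ both increase by one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983).
\bibitem{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).
\bibitem{BG} S. Brandhorst and V. Gonz\'alez-Alonso, \emph{527 elliptic fibrations on Enriques surfaces}, arXiv:2408.00306.
\bibitem{BG2} S. Brandhorst and V. Gonz\'alez-Alonso, \emph{Orbits of smooth rational curves on Enriques surfaces}, arXiv:2507.07516.
\bibitem{Cho} Y. Cho, \emph{On derived categories of nonminimal Enriques surfaces}, arXiv:1612.09406.
\bibitem{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.
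\bibitem{HP} L. Hille and M. Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011).
\bibitem{Kondo} S. Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986).
\bibitem{LSZ} C. Li, P. Stellari and X. Zhao, \emph{A refined derived Torelli theorem for Enriques surfaces, II: the non-generic case}, arXiv:2104.13610.
\bibitem{Martin} G. Martin, \emph{Enriques surfaces with finite automorphism group in positive characteristic}, arXiv:1703.08419.
\bibitem{MMV} G. Martin, G. Mezzedimi and D. C. Veniani, \emph{Enriques surfaces of non-degeneracy 3}, arXiv:2203.08000.
\bibitem{MRS1} R. Moschetti, F. Rota and L. Schaffler, \emph{A computational view on the non-degeneracy invariant for Enriques surfaces}, arXiv:2202.01775.
\bibitem{MRS2} R. Moschetti, F. Rota and L. Schaffler, \emph{Enriques surfaces with non-generic non-degeneracy}, arXiv:2512.18812.
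\bibitem{Nik} V. V. Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. 30 (1984).
\bibitem{Vial} C. Vial, \emph{Exceptional collections, and the N\'eron--Severi lattice for surfaces}, arXiv:1504.01776.
\bibitem{Zube} S. Zube, \emph{Exceptional vector bundles on Enriques surfaces}, Math. Notes 61 (1997).
\end{thebibliography}
\end{document}
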